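\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{paralist,booktabs}

\newtheorem{deff}{Definition}
\newtheorem{lem}[deff]{Lemma}
\newtheorem{thm}[deff]{Theorem}
\newtheorem{cor}[deff]{Corollary}
\newtheorem{prob}[deff]{Problem}
\newtheorem{rem}[deff]{Remark}
\newtheorem{mthm}{Main Theorem}
\newcommand\rk{\operatorname{rank}}
\newcommand\N{\mathbb{N}}
\newcommand\HH{\mathcal{H}}

\title{Smallest complexes with one free face\\ and a classification of discrete Morse vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bring two theorems of Adiprasito, Benedetti and Lutz into their sharp form and answer a question of theirs.

(1) For $d\ge 3$, the smallest collapsible $d$-complexes with a single free face have $d+4$ vertices; the original examples have $2^d+d+1$. The smallest non-evasive $d$-complexes with exactly two free faces also have $d+4$ vertices.

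(2) We determine which sets of discrete Morse vectors a $d$-complex can have. Apart from the Morse inequalities and the bounds imposed by the face numbers, there is exactly one constraint, a splicing rule. In particular, any non-empty set of vectors $(1,c_1,\dots,c_d)$ that have equal sum and satisfy the Morse inequalities of a point is the set of optimal discrete Morse vectors of a pure contractible $d$-complex.

(3) The discrete Morse spectrum need not contain any optimal vector. For each $d\ge3$ there are contractible $d$-complexes with optimum $3$ on which every run of the random discrete Morse algorithm returns a number of critical cells linear in the size of the complex.
\end{abstract}

\section{Introduction}

A non-empty face of a simplicial complex is \emph{free} if exactly one other face contains it. Deleting these two faces is an elementary collapse, and a complex is \emph{collapsible} if such deletions can shrink it to a vertex \cite{Wh}. A collapsible complex with only one free face can be entered in only one way. For this reason such complexes are basic building blocks in hardness proofs \cite{BR,MF,SW,Ta}.

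In dimension two there is an example on $7$ vertices, which goes back to Hachimori \cite{Ha}; for its minimality see \cite{BR}. Adiprasito, Benedetti and Lutz \cite[Main Theorem~1]{ABL} constructed examples in all dimensions $d\geq 2$, on $2^d+d+1$ vertices. From these they obtained non-evasive $d$-complexes with two free faces, which is the least number that non-evasiveness allows. Later, Lofano and Newman \cite{LN} showed that a contractible $d$-complex with \emph{no} free face needs exactly $\max\{8,d+4\}$ vertices. Our first result gives the corresponding numbers for the complexes of \cite{ABL}.

\begin{mthm}[Theorems~\ref{thm:one} and~\ref{thm:two}]
Let $d\ge2$. The minimum number of vertices
\begin{compactenum}[\rm (i)]
\item of a collapsible $d$-complex with exactly one free face is $7$ for $d=2$, and $d+4$ for $d\ge3$;
\item of a non-evasive $d$-complex with exactly two free faces is $d+4$.
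\end{compactenum}
All these minima are attained by shellable complexes.
\end{mthm}

\medskip

Our principal result concerns Forman's discrete Morse theory \cite{Fo}. Here a complex is taken apart by elementary collapses and by deletions of single facets, which are called \emph{critical}. The numbers $c_p$ of critical $p$-faces form a \emph{discrete Morse vector}, and the vector is \emph{optimal} if $\sum c_p$ is as small as possible. By \cite[Main Theorem~3]{ABL}, for each $d\geq 3$ some contractible $d$-complex has the two optimal vectors $(1,0,\dots,0,1,1,0)$ and $(1,0,\dots,0,0,1,1)$. We know of no later result on which sets of vectors can occur. We give a complete answer.

The answer is easiest to state after a change of coordinates. All chains, ranks and Betti numbers are taken modulo $2$. If $r_p$ of the collapses delete a $p$-face together with a $(p-1)$-face, we call $q_p=\rk\partial_p-r_p$ the $p$-th \emph{defect}. With $q_0=q_{d+1}=0$ we have
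\begin{equation}\label{eq:c}
c_p=\beta_p+q_p+q_{p+1},
\end{equation}
and the strong Morse inequalities say that all defects are non-negative. The defect $q_1$ can always be made zero. So for a $d$-complex $K$ we put
\[
Q(K)=\{(x_2,\dots,x_d)\in\N^{d-1} : \text{some discrete Morse function on $K$ has $q_p\le x_p$ for all $p\ge 2$}\},
\]
where $\N=\{0,1,2,\dots\}$. Together with the Betti numbers and the face numbers, $Q(K)$ determines all discrete Morse vectors of $K$ (Lemma~\ref{lem:nec}). Call a non-empty set $Q\subseteq\N^{d-1}$ \emph{admissible} if it has the following two properties.
\begin{compactitem}
\item[(U)] If $a\in Q$ and $b\ge a$ componentwise, then $b\in Q$.
\item[(S)] For all $a,b\in Q$ and $2\le i\le d$, there is $x\in \N$ with $(a_2,\dots,a_{i-1},x,b_{i+1},\dots,b_d)\in Q$.
\end{compactitem}

\begin{mthm}[Theorem~\ref{thm:class}]
Let $d\ge2$. A set $Q\subseteq\N^{d-1}$ equals $Q(K)$ for some $d$-complex $K$ if and only if it is admissible. The complex $K$ can always be chosen pure and contractible.
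\end{mthm}

The \emph{splicing rule} (S) is empty for $d\le3$. For $d=4$ it shows, for example, that $(1,0,0)$ and $(0,0,1)$ are never the only minimal elements of $Q(K)$. The theorem of \cite{ABL} is the case in which the elements of least sum are the last two unit vectors.

\subsubsection*{Optimal vectors and random algorithms}

The random algorithm of Benedetti and Lutz \cite{BL} declares a face critical only when it is stuck. This behavior is captured in \cite{ABL} by the notion of a \emph{monotone} discrete Morse function, and the vectors of these functions form the \emph{discrete Morse spectrum}. The problem posed at the end of \cite[Section~3]{ABL} asks whether the spectrum always contains an optimal vector. It does not, and the gap can be of the largest possible order.

\begin{mthm}[Corollaries~\ref{cor:opt} and~\ref{cor:gap}]
Let $d\ge3$.
\begin{compactenum}[\rm (i)]
\item Every non-empty set of vectors $(1,c_1,\dots,c_d)$ that have equal sum and satisfy the strong Morse inequalities of a point is the set of optimal discrete Morse vectors of a pure contractible $d$-complex.
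\item For every $N\ge2$ there is a pure contractible $d$-complex with $O_d(N)$ faces whose optimal vector has $3$ critical cells, while every vector in its spectrum has at least $2N+1$.
\end{compactenum}
\end{mthm}

To prove Main Theorem~2 we translate discrete Morse functions into feedback vertex sets of a family of digraphs. In dimension two, a translation of this kind is due to Bauer and Rathod \cite{BR}. We also borrow from \cite{ABL} the idea of shielding a face by gluing onto it a complex with one free face. The new ingredients are a \emph{switch} that couples two consecutive dimensions, and a homological argument that controls all discrete Morse functions at once.

\section{Vertex-minimal complexes with few free faces}

All complexes are finite and simplicial, and we identify a chain with its set of faces. A complex is \emph{non-evasive} if it is a point, or if some vertex has non-evasive link and deletion. Cones and trees are non-evasive, and non-evasive complexes are collapsible.

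A \emph{shelling} of a pure complex is an ordering $F_1,F_2,\dots$ of the facets in which the faces added by $F_i$ form an interval $[R_i,F_i]$. Equivalently, $R_i$ lies in no earlier facet, while $F_i-x$ does for each $x\in R_i$. We display shellings as lists $F_i\,(R_i)$. If $R_i\ne F_i$ for all $i$, then deleting the intervals in reverse order collapses the complex to $F_1$.

We begin with the lower bounds. The graph used in part (i) also appears in \cite{LN}.

\begin{lem}\label{lem:lower}
Let $K$ be a $d$-complex, $d\ge2$, with $H_d(K)=0$.
\begin{compactenum}[\rm (i)]
\item If $K$ has at most $d+3$ vertices, then it has at least $d+1$ free faces.
\item If $d=2$ and $K$ has at most $6$ vertices, then it has at least two free faces.
\end{compactenum}
\end{lem}

\begin{proof}
(i) Let $V$ be a set of size $d+3$ that contains the vertices. Join $x,y\in V$ by an edge if $V-\{x,y\}$ is not a face of $K$. This graph is not complete. It is connected, because a partition $V=X\sqcup Y$ without crossing edges would give the non-zero $d$-cycle $\partial X*\partial Y$ in $K$.

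For a triple $T\subset V$, the $d$-faces containing $V-T$ correspond to the non-edges in $T$. Hence every induced path on three vertices gives a free face. Start with one such path and add the other $d$ vertices one at a time, keeping the graph connected. Each new vertex $v$ lies in a new induced path. Indeed, if $v$ is adjacent to all earlier vertices, take an earlier non-edge. Otherwise, take an edge from a neighbor of $v$ to a non-neighbor.

(ii) Consider a connected component of the union of the triangles, with $u$ vertices, $e$ edges and $t$ triangles. Since $H_2=0$, we have $t\le e-u+1$. Moreover, the boundary of the sum of its triangles is a non-zero cycle, so at least three edges lie in an odd number of triangles. If at most one edge is free, this gives $3t\ge 2e+1$. Hence $e\ge 3u-2$, which exceeds $\binom u2$ for $3\le u\le 6$.
\end{proof}

To raise the dimension we use a classical construction; see \cite{JL} for its history and properties. Let $x$ be a vertex of $K$, and replace it by two new vertices $x',x''$. For a set $F$ of vertices, obtain $\pi(F)$ by deleting $x'$ and $x''$, and inserting $x$ if both were present. The \emph{one-point suspension} is $K(x)=\{F:\pi(F)\in K\}$. It exceeds $K$ by one in dimension and in the number of vertices. We write $F^*$ for a face $F$ of $K$ with $x$, if present, replaced by both $x'$ and $x''$.

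\begin{lem}\label{lem:susp}
\begin{compactenum}[\rm (i)]
\item If $K$ is shellable, collapsible or non-evasive, then so is $K(x)$. If $K$ collapses to a subcomplex $L$ containing $x$, then $K(x)$ collapses to $L(x)$.
\item If $K$ is pure and all its free faces contain $x$, then $K(x)$ is pure, and $\tau\mapsto\tau^*$ is a bijection between the free faces of $K$ and those of $K(x)$.
\end{compactenum}
\end{lem}

\begin{proof}
(i) The preimage of an interval $[R,F]$ under $\pi$ is $[R^*,F^*]$ if $x\in F$. Otherwise it is the disjoint union of $[R,F\cup x']$ and $[R\cup x'',F\cup x'']$. Thus shellings and collapses lift to $K(x)$. The link of $x'$ is a copy of $K$ and the deletion of $x'$ is a cone, so non-evasiveness is preserved.

(ii) The facets of $K(x)$ are the sets $F^*$ for facets $F\ni x$, and the sets $F\cup x'$, $F\cup x''$ for facets $F\not\ni x$. A ridge that avoids $x'$ and $x''$ lies in two facets. Any other ridge $\rho$ lies in as many facets as the ridge $\pi(\rho)$ of $K$.
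\end{proof}

\begin{thm}\label{thm:one}
There is a shellable collapsible $d$-complex with exactly one free face on $7$ vertices for $d=2$, and on $d+4$ vertices for every $d\ge3$. No collapsible $d$-complex with exactly one free face has fewer vertices.
\end{thm}

\begin{proof}
Minimality follows from Lemma~\ref{lem:lower}. For $d=2$ we take a relabeled copy $\Sigma$ of the complex $\Sigma_2$ of \cite{ABL}, with the shelling
\[
\begin{array}{lllllll}
026\,(\emptyset),&016\,(1),&156\,(5),&015\,(05),&025\,(25),&456\,(4),&245\,(24),\\
024\,(04),&014\,(14),&346\,(3),&236\,(23),&134\,(13),&123\,(12).
\end{array}
\]
The edge $12$ lies in one triangle, $01$ and $02$ lie in three, and all other edges lie in two.

For $d=3$, let $\Theta$ be the complex on the vertices $1,\dots,7$ with the following $19$ tetrahedra, listed in shelling order:
\[
\begin{array}{lllll}
1345\,(\emptyset),&1346\,(6),&1356\,(56),&1245\,(2),&1246\,(26),\\
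1256\,(256),&2346\,(23),&2345\,(235),&1235\,(123),&2567\,(7),\\
2367\,(37),&3567\,(357),&1257\,(17),&1567\,(167),&1237\,(137),\\
1347\,(47),&1467\,(467),&3457\,(457),&4567\,(456).
\end{array}
\]
As $R_i\neq F_i$ throughout, $\Theta$ is collapsible. The triple $247$ is not a face. The triangles $125$ and $567$ lie in four tetrahedra, the triangles $134$, $135$, $146$, $156$, $345$ lie in three, and $456$ lies in one. The remaining $26$ triangles lie in two. So $456$ is the only free face. For $d>3$, apply Lemma~\ref{lem:susp} to $\Theta$ a total of $d-3$ times, always at a vertex of the free face.
\end{proof}

\begin{thm}\label{thm:two}
For every $d\ge2$ there is a shellable non-evasive $d$-complex on $d+4$ vertices with exactly two free faces. No non-evasive $d$-complex with exactly two free faces has fewer vertices.
\end{thm}

\begin{proof}
Minimality follows from Lemma~\ref{lem:lower}(i). Exchanging one triangle of the $6$-vertex projective plane gives the complex with shelling
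\[
\begin{array}{lllll}
124\,(\emptyset),&125\,(5),&245\,(45),&146\,(6),&156\,(56),\\
256\,(26),&346\,(3),&345\,(35),&135\,(13),&236\,(23).
\end{array}
\]
Its free faces are $13$ and $23$. The link of $3$ is the path $1,5,4,6,2$. After $3$ is deleted, the link of $6$ is the path $4,1,5,2$. Deleting $6$ as well leaves a cone with apex $2$. So the complex is non-evasive. Now apply Lemma~\ref{lem:susp} repeatedly, at a vertex common to the two free faces.
\end{proof}

\section{Complexes with prescribed Morse vectors}

We record a discrete Morse function by its acyclic matching, that is, by the pairs deleted in elementary collapses \cite{Ch}. The $p$-th \emph{layer} of a matching consists of its pairs $(\mu(\eta),\eta)$ with $\dim\eta=p$. We write $D_p$ for the set of these $p$-faces $\eta$, and we call the $(p-1)$-face $\mu(\eta)$ the \emph{partner} of $\eta$. A matching is acyclic if and only if each $D_p$ has a linear order $\prec$, the order of deletion, such that
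\begin{equation}\label{eq:order}
\eta,\eta'\in D_p \text{ and } \mu(\eta)\subset\eta' \quad\Longrightarrow\quad \eta'\preceq\eta .
\end{equation}
It follows that
\begin{equation}\label{eq:first}
\text{the partner of the first face of a non-zero chain $y\subseteq D_p$ belongs to $\partial y$.}
\end{equation}
In particular, $q_p=\rk\partial_p-|D_p|$ is the codimension of the span of the boundaries of $D_p$ in the image of $\partial_p$.

\begin{lem}\label{lem:nec}
For every $d$-complex $K$, the set $Q(K)$ is admissible. The discrete Morse vectors of $K$ are exactly the vectors \eqref{eq:c} with $0\le q_p\le\rk\partial_p$ for $1\le p\le d$ and $(q_2,\dots,q_d)\in Q(K)$.
\end{lem}

\begin{proof}
Property (U) holds by definition. For (S), take the layers $p<i$ from a matching that witnesses $a$, take the layers $p>i$ from a matching that witnesses $b$, and leave layer $i$ empty. The two parts use faces of different dimensions, so they form a matching. It is acyclic, because acyclicity is a condition on the individual layers.

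Discarding pairs raises any chosen defect up to $\rk\partial_p$. It remains to recall why $q_1$ can be made zero without changing the other layers (cf.\ \cite{JP}). If an edge is the partner of a triangle, its endpoints are joined by the other two edges of that triangle. By \eqref{eq:order}, each of these is either not a partner, or the partner of a later triangle. Hence the edges that are not partners contain a spanning forest of $K$. Root each of its trees, and match every non-root vertex with the edge that leads towards the root.
\end{proof}

The rest of this section proves the converse. We first turn the complex $\Sigma$ into a one-way gate, then assemble gates into networks, and finally design a network for each admissible set.

\begin{lem}\label{lem:stellar}
Let $X'$ be the stellar subdivision of $X$ at a facet $\Delta$ of positive dimension, with new vertex $y$.
\begin{compactenum}[\rm (i)]
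\item Every discrete Morse vector of $X$ is a discrete Morse vector of $X'$.
\item If $X$ collapses to $L$, where $\Delta\notin L$, and $\sigma\subset\Delta$ is a non-empty face of $L$, then $X'$ collapses to $L\cup(y*\sigma)$, and thus to $L$.
\end{compactenum}
\end{lem}

\begin{proof}
Let $F$ be a facet of the simplex $\Delta$. The cone $C=\partial\Delta-F$ collapses to each of its non-empty faces $\sigma$. Hence $y*C$ collapses to $C\cup(y*\sigma)$, and further to $C$.

Now copy in $X'$ the given sequence of deletions in $X$. If $\Delta$ is deleted together with $F$, delete the pair $(F,y*F)$ instead. If $\Delta$ is critical, choose any $F$ and declare $y*F$ critical. In both cases go on to collapse $y*C$ to $C$. This proves (i). For (ii), stop at $C\cup(y*\sigma)$. As $\sigma\in L$, the extra simplex obstructs no later collapse.
\end{proof}

\begin{deff}[Gate]\rm
A \emph{$p$-gate} is a pure $p$-complex $\Gamma$ with distinguished $(p-1)$-faces $\tau,\tau_1,\dots,\tau_m$, $m\ge0$, such that
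\begin{compactenum}[(a)]
\item these faces share a vertex $o$, are otherwise disjoint, and form an induced subcomplex $W$;
\item $\tau$ is the only free face of $\Gamma$;
\item $\Gamma$ collapses to $(y*\partial\tau)\cup\tau_1\cup\dots\cup\tau_m$ for some vertex $y\notin W$.
\end{compactenum}
We call $\tau$ the \emph{entrance}, and we say that $\Gamma$ \emph{blocks} $\tau_1,\dots,\tau_m$. A gate with $m=0$ is a \emph{cap}.
\end{deff}

\begin{lem}\label{lem:gate}
For all $p\ge2$ and $m\ge0$ there is a $p$-gate that blocks $m$ faces and has $O_p(m+1)$ faces.
\end{lem}

\begin{proof}
The reversed shelling collapses $\Sigma$ to the triangles $026$ and $016$, and these collapse to the path $1,0,2$. So $\Sigma$ is a cap with $\tau=12$ and $y=0$. By Lemma~\ref{lem:susp}, one-point suspensions at vertices of the entrance give caps in all dimensions.

We add blocked faces one at a time by stellar subdivisions at facets, which preserve (a) and (b). Let $L$ be the complex in (c). First use $p$ subdivisions to create a facet $\Delta\ni o$ whose other vertices are all new. By Lemma~\ref{lem:stellar}(ii), the complex still collapses to $L$. Put $\sigma_0=\{o\}$. For $k=1,\dots,p-1$, choose a facet that contains $\sigma_{k-1}$ and lies in the current subdivision of $\Delta$. Subdivide it with a new vertex $y_k$, and put $\sigma_k=\sigma_{k-1}\cup y_k$. By Lemma~\ref{lem:stellar}(ii) and induction, the complex collapses to $L\cup\sigma_k$. No $y_k$ is adjacent to a vertex of $W-o$, so we may take $\sigma_{p-1}$ as the next blocked face.
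\end{proof}

\begin{lem}\label{lem:remove}
Let $X=Y\cup\Gamma$, where $\Gamma$ is a $p$-gate and $Y\cap\Gamma=W$. Let $c$ be a discrete Morse vector of $Y$.
\begin{compactenum}[\rm (i)]
\item If $\tau$ is a facet of $Y$, then $c$ is a discrete Morse vector of $X$.
\item In any case, adding $1$ to $c_{p-1}$ and to $c_p$ gives a discrete Morse vector of $X$.
\end{compactenum}
\end{lem}

\begin{proof}
The collapses in (c) delete no face of $Y$ other than $\tau$. In case (i) they are therefore valid in $X$. They end in the stellar subdivision of $Y$ at $\tau$, and Lemma~\ref{lem:stellar}(i) applies.

For (ii), note that the first collapse deletes $\tau$ together with a facet of $\Gamma$. Declare this facet critical instead, and keep $\tau$. The other collapses lead to $Y\cup(y*\partial\tau)$. Declare one facet of $y*\partial\tau$ critical, and collapse to $Y$.
\end{proof}

We refer to these two cases as removing the gate \emph{for free} and \emph{paying} for it.

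\begin{deff}[Network]\rm
A \emph{network} $\HH$ is a sequence of finite digraphs $\HH_2,\dots,\HH_d$, with loops allowed and $\HH_d$ non-empty, in which only consecutive digraphs may share nodes. A common node of $\HH_p$ and $\HH_{p-1}$ is a \emph{$p$-switch}. All other nodes are \emph{ordinary}.

A \emph{plan} \emph{assigns} each switch to one of its two digraphs and selects a set $P_p$ of nodes in each $\HH_p$. We require that $\HH_p$ has no directed cycle once $P_p$ and the switches assigned to $\HH_p$ are deleted. The \emph{cost} of the plan is $(|P_2|,\dots,|P_d|)$. We let $Q(\HH)$ be the set of vectors that are componentwise at least the cost of some plan.
\end{deff}

Thus every switch can be deleted without charge from one of its two digraphs, but not from both.

\begin{thm}\label{thm:network}
For every network $\HH$ with $n$ nodes and arcs there is a pure contractible $d$-complex $K$ with $O_d(n)$ faces such that $Q(K)=Q(\HH)$.
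\end{thm}

\begin{proof}
The proof has three parts.
\begin{compactitem}[--]
\item In \textbf{Part I} we construct $K$.
\item In \textbf{Part II} we turn each plan into a discrete Morse function.
\item In \textbf{Part III} we extract a plan from an arbitrary discrete Morse function.
\end{compactitem}

\paragraph*{Part I.}
Let $B$ be the union of the following simplices, which share one vertex $o$ and are otherwise disjoint:
\begin{compactitem}
\item for each $p$ and each node $u$ of $\HH_p$, a $(p-1)$-simplex $\alpha_u^p$;
\item for each ordinary node $u$ of $\HH_p$, a further $(p-1)$-simplex $\omega_u$;
\item for each $p$-switch $s$, a $p$-simplex $G^s$.
\end{compactitem}
Label the vertices of $G=G^s$ by $0,1,\dots,p$, with $o$ labeled $2$. Write $F_j=G-\{j\}$ and $R_{ij}=G-\{i,j\}$, adding the superscript $s$ where needed.

For each node $u$ of $\HH_p$ we glue to $B$ two $p$-gates $I_u^p$ and $O_u^p$, and possibly some $p$-dimensional caps. Each gate is glued along its subcomplex $W$, and its other vertices are new. The entrance of $I_u^p$ is $\alpha_u^p$. The gate $O_u^p$ blocks the faces $\alpha_v^p$ for all arcs $u\to v$ of $\HH_p$. The remaining data are as follows.
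\begin{center}
\begin{tabular}{llll}
\toprule
type of $u$ & $I^p_u$ blocks & entrance of $O^p_u$ & one cap at each of\\
\midrule
ordinary & $\omega_u$ & $\omega_u$ & (no caps)\\
$p$-switch & $F_1$ & $F_3$ & $F_j$, \ $2\le j\le p$, \ $j\neq3$\\
$(p+1)$-switch & $R_{01}$ & $R_{13}$ & $R_{0j}$, \ $2\le j\le p+1$\\
\bottomrule
\end{tabular}
\end{center}
The faces $F_1$, $F_3$, $R_{01}$, $R_{13}$ contain $o$, so these gluings are compatible with (a). Since each $W$ is induced, we obtain a simplicial complex $K_0$. It is contractible, because $B$, all gates and all the complexes $W$ are. Its facets are the facets of the gates and the simplices $G^s$.

Finally, extend each facet $\sigma$ of $K_0$ to a $d$-simplex $\Delta_\sigma$, using new vertices; if $\dim\sigma=d$, then $\Delta_\sigma=\sigma$. The resulting complex $K$ is pure, has $O_d(n)$ faces, and collapses to $K_0$.

\paragraph*{Part II.}
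Fix a plan. We may assume that $P_p$ contains no switch assigned to $\HH_p$. We take $K_0$ apart in stages $p=d,\dots,2$. In stage $p$ we remove all $p$-gates, and we perform the following \emph{early} and \emph{late} collapses inside the switches of $\HH_p$.
\begin{compactitem}
\item For a $p$-switch assigned to $\HH_p$, the collapse $(F_0,G)$ is early.
\item For a $p$-switch assigned to $\HH_{p-1}$, the collapse $(F_1,G)$ is late.
\item For a $(p+1)$-switch assigned to $\HH_p$, the faces $G$ and $F_1$ are already gone. The collapses $(R_{12},F_2)$, $(R_{23},F_3),\dots,(R_{2,p+1},F_{p+1})$ are early, and $(R_{01},F_0)$ is late.
\item For a $(p+1)$-switch assigned to $\HH_{p+1}$, the faces $G$ and $F_0$ are already gone. The collapses $(R_{01},F_1)$, $(R_{12},F_2)$, $(R_{23},F_3),\dots,(R_{2,p+1},F_{p+1})$ are late.
\end{compactitem}
The early collapses are possible at the start of the stage. The late collapses of $u$ are possible as soon as $I_u^p$ has been removed. Once $I_u^p$ is gone and the collapses of $u$ are done, $O_u^p$ can be removed for free. If $u$ is a switch assigned to $\HH_p$, this is possible already after its early collapses.

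So we proceed in four steps.
\begin{compactenum}[(1)]
\item Perform the early collapses, and remove $O_u^p$ for free for all switches $u$ assigned to $\HH_p$. Pay for $O_u^p$ for all $u\in P_p$.
\item The other nodes of $\HH_p$ span no directed cycle, so we can visit them in a topological order. When we reach $u$, all gates that block $\alpha_u^p$ are gone. Remove $I_u^p$ for free, perform the late collapses of $u$, and remove $O_u^p$ for free.
\item For the nodes $u$ treated in (1), remove $I_u^p$ for free and perform the late collapses.
\item Remove all $p$-dimensional caps for free.
\end{compactenum}

After the last stage we are left with a subcomplex of $B$. Each $G^s$ has lost its interior, all $F_j$, and the ridges $R_{01}$, $R_{12}$ and $R_{2j}$ for $j\ge3$. In what remains of $G=G^s$, the face $G-\{0,1,2\}$ is free. Collapsing it with $R_{02}$ leaves a cone with apex $o$. Hence the whole remainder is collapsible. We have paid for $|P_p|$ gates of dimension $p$, so Lemma~\ref{lem:remove} and \eqref{eq:c} give a discrete Morse function on $K$ with $q_p=|P_p|$ for all $p\geq 2$. Thus $Q(\HH)\subseteq Q(K)$.

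\paragraph*{Part III.}
Fix an acyclic matching on $K$, with orders as in \eqref{eq:order}. We construct a plan with $|P_p|\le q_p$ for $2\le p\le d$.

\smallskip\noindent\emph{Step 1: Zones.}
For a $p$-dimensional facet $\sigma$ of $K_0$, let $Z_\sigma$ be the set of $p$-faces of $\Delta_\sigma$. Let $Z_*$ be the set of all other $p$-faces of $K$. We call these sets \emph{zones}. The boundary of any $(p+1)$-face lies in a single zone, and these boundaries span the $p$-cycles because $K$ is contractible. Therefore the image of $\partial_p$ is the direct sum of the spaces spanned by the boundaries of the individual zones. Let $\delta(Z)$ be the codimension of the span of the boundaries of $D_p\cap Z$ in the span of the boundaries of $Z$. Then
\begin{equation}\label{eq:zones}
q_p=\delta(Z_*)+\sum_\sigma\delta(Z_\sigma).
\end{equation}
Call $\sigma$ \emph{intact} if $\delta(Z_\sigma)=0$. In that case there is a chain $w_\sigma\subseteq D_p\cap Z_\sigma$ with $\partial w_\sigma=\partial\sigma$.

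Call a node $u$ \emph{intact in $\HH_p$} if all facets of $I_u^p$, of $O_u^p$ and of its $p$-dimensional caps are intact and, in case $u$ is a $p$-switch, $G^u$ is intact too. At most $\sum_\sigma\delta(Z_\sigma)$ nodes of $\HH_p$ fail to be intact.

Let $\Gamma$ be one of the $p$-gates of an intact node. Let $t(\Gamma)$ be the first face in the union of the chains $w_\sigma$, where $\sigma$ runs over the facets of $\Gamma$. Then:
\begin{compactitem}
\item[(A)] The partner of $t(\Gamma)$ is the entrance of $\Gamma$.
\item[(B)] If $\eta\in D_p$ and $\mu(\eta)$ is a face of $\Gamma$, then $t(\Gamma)\preceq\eta$.
\end{compactitem}
For (B), choose a facet $\sigma$ of $\Gamma$ that contains $\mu(\eta)$. Some face of $w_\sigma$ contains $\mu(\eta)$, and \eqref{eq:order} applies. For (A), let $t(\Gamma)\in w_\sigma$. By \eqref{eq:first}, its partner belongs to $\partial\sigma$. If the partner lay in a second facet $\sigma'$ of $\Gamma$, then by \eqref{eq:order} a face of $w_{\sigma'}$ would precede $t(\Gamma)$. So the partner is the free face of $\Gamma$.

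\smallskip\noindent\emph{Step 2: The plan.}
Call an intact node $u$ \emph{reversed in $\HH_p$} if $t(O^p_u)\prec t(I^p_u)$. By (A) and (B), if $\Gamma$ and $\Gamma'$ are $p$-gates of intact nodes and $\Gamma$ blocks the entrance of $\Gamma'$, then $t(\Gamma)\prec t(\Gamma')$. Consequently, ordinary nodes are never reversed, and the intact nodes that are not reversed span no directed cycle in $\HH_p$.

Assign a $p$-switch to $\HH_p$ if it is reversed in $\HH_p$, and to $\HH_{p-1}$ otherwise. Let $T_p$ be the set of $(p+1)$-switches that are reversed in both $\HH_{p+1}$ and $\HH_p$. Let $P_p$ consist of $T_p$ and the nodes that are not intact in $\HH_p$. Every node reversed in $\HH_p$ is assigned to $\HH_p$ or lies in $T_p$, so this is a plan. By \eqref{eq:zones}, it remains to show that $|T_p|\le\delta(Z_*)$.

\smallskip\noindent\emph{Step 3: A reversed switch leaves a trace one dimension lower.}
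We prove the following claim.
\begin{quote}
Let $S$ be a set of $(p+1)$-switches that are reversed in $\HH_{p+1}$, and let $c\subseteq D_p$ be a chain with $\partial c=\sum_{s\in S}\partial F_0^s$. Then for each $s\in S$, some face of $c$ contains $R_{13}^s$.
\end{quote}
Fix $s\in S$, and write $G=G^s$, $I=I_s^{p+1}$ and $O=O_s^{p+1}$. We first observe:
\begin{compactitem}
\item[(C)] Suppose that some face of a chain $y\subseteq D_{p+1}\cap Z_G$ contains $F_3$. Then the partner of the first face $\eta$ of $y$ is either $F_0$ or not a face of $G$.
\end{compactitem}
Indeed, (A) and \eqref{eq:order} give $\eta\preceq t(O)\prec t(I)$, so (B) rules out $F_1$. The faces $F_2,\dots,F_{p+1}$ are entrances of $O$ and of caps, so by (A) they are partners of faces in other zones.

Applying (C) and \eqref{eq:first} to $w_G$ shows that $F_0$ is a partner, and so $F_0\notin D_p$. Thus $F_0$ belongs to the $p$-cycle $z=c+\sum_{s'\in S}F_0^{s'}$. Write $z=\partial w$ and put $w'=w\cap Z_G$. Since $G$ is intact, we may choose $w$ so that $w'\subseteq D_{p+1}$.

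Neither $F_0$ nor any $p$-face of $\Delta_G$ outside $G$ lies in a $(p+1)$-face outside $Z_G$. On these $p$-faces, therefore, $\partial w'$ agrees with $z$. It follows that $\partial(w'+w_G)=\partial w'+\partial G$ does not contain $F_0$, and that its faces outside $G$ belong to $c$. Faces of $c$ lie in $D_p$, so they are not partners. By (C) and \eqref{eq:first}, no face of $w'+w_G$ contains $F_3$. As $F_3\in\partial w_G$, we conclude that $F_3\in\partial w'$.

Let $\Omega$ be the union of the simplices $\Delta_\sigma$ over all facets $\sigma$ of $O$. Let $\Phi$ be the set of $p$-faces of $\Omega$ that contain $R_{13}$. The boundary of a $(p+1)$-face of $\Omega$ contains either zero or two members of $\Phi$. Now $\Omega$ meets the rest of $K$ only in $F_3$ and in simplices $\alpha_v^{p+1}$. The latter do not contain $R_{13}$, since $R_{13}$ has at least two vertices. Hence $F_3$ is the only member of $\Phi$ that lies in a $(p+1)$-face outside $\Omega$, and all such $(p+1)$-faces belong to $Z_G$. Since $F_3\in\partial w'$, the cycle $z=\partial w$ contains an odd number of members of $\Phi$. None of the faces $F_0^{s'}$ contains $R_{13}^s$. So $c$ meets $\Phi$, which proves the claim.

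\smallskip\noindent\emph{Step 4: Counting.}
Suppose that $|T_p|>\delta(Z_*)$. The faces $F_0^s$ with $s\in T_p$ belong to $Z_*$. By linear algebra, there are a non-empty set $S\subseteq T_p$ and a chain $c\subseteq D_p\cap Z_*$ with $\partial c=\sum_{s\in S}\partial F_0^s$. The summands have disjoint supports, so $c\neq0$.

Let $\eta$ be the first face of $c$. By \eqref{eq:first}, $\mu(\eta)=R_{0j}^s$ for some $s\in S$ and some $j$. For $j\ge2$ this face is the entrance of a cap, so by (A) it is the partner of a face outside $Z_*$. Hence $j=1$, and (B) gives $t(I_s^p)\preceq\eta$. By Step~3, some $\eta'\in c$ contains $R_{13}^s$, which is the partner of $t(O_s^p)$. Therefore
\[
t(I_s^p)\preceq\eta\preceq\eta'\preceq t(O_s^p).
\]
This is impossible, because $s$ is reversed in $\HH_p$. So $|T_p|\le\delta(Z_*)$, and $Q(K)\subseteq Q(\HH)$.
\end{proof}

\begin{thm}\label{thm:class}
Let $d\ge2$. For every $d$-complex $K$, the set $Q(K)$ is admissible. Conversely, every admissible set $Q\subseteq\N^{d-1}$ equals $Q(K)$ for some pure contractible $d$-complex $K$.
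\end{thm}

\begin{proof}
By Lemma~\ref{lem:nec} and Theorem~\ref{thm:network}, it suffices to find a network with $Q(\HH)=Q$. By Dickson's lemma, the set $A$ of minimal elements of $Q$ is finite. Order $A$ cyclically, and choose an integer $N$ larger than all coordinates of all elements of $A$.

For $a\in A$ and $3\le p\le d$, take a set $S_p(a)$ of $2N$ $p$-switches. Put $S_2(a)=S_{d+1}(a)=\emptyset$. For $2\le p\le d$, let $V_p(a)$ consist of $S_{p+1}(a)$ and $a_p$ ordinary nodes. The nodes of $\HH_p$ are the elements of all sets $V_p(a)$ and $S_p(a)$. Its arcs are
\begin{compactitem}
\item all arcs from $V_p(a)$ to $V_p(a^+)$, where $a^+$ is the cyclic successor of $a$ (including loops if $|A|=1$);
\item all arcs, in both directions, between $S_p(a)$ and $V_p(a)$.
\end{compactitem}
We add an isolated node to $\HH_d$ to make sure that it is non-empty.

\emph{We show $Q\subseteq Q(\HH)$.} Fix $a\in A$. For each $p$, assign $S_p(a)$ to $\HH_{p-1}$, and assign $S_p(b)$ to $\HH_p$ for all $b\ne a$. Let $P_p$ be the set of ordinary nodes of $V_p(a)$. This deletes all of $V_p(a)$ from $\HH_p$, which breaks the cyclic arrangement and isolates the nodes of $S_p(a)$. The other $p$-switches are deleted as well. So we have a plan of cost $a$.

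\emph{We show $Q(\HH)\subseteq Q$.} Take a plan of cost $x$. Say that $a$ is \emph{cleared at $p$} if all of $V_p(a)$ is deleted from $\HH_p$. This implies $x_p\ge a_p$. At every $p$ some $a$ is cleared, since otherwise one surviving node from each $V_p(a)$ would form a directed cycle.

Suppose that $a$ is cleared at $p<d$ and that $x_p,x_{p+1}<N$. Then more than $N$ switches of $S_{p+1}(a)$ are assigned to $\HH_p$. One of them is not in $P_{p+1}$, so it survives in $\HH_{p+1}$. It forms a $2$-cycle with every node of $V_{p+1}(a)$, and hence $a$ is cleared at $p+1$.

Call an index $p$ \emph{large} if $x_p\ge N$. We have shown that on each maximal interval of non-large indices, $x$ dominates some element of $A$. Splice these elements together by (S), passing the large indices from left to right. This gives $y\in Q$ with $y_p\le x_p$ at every non-large index. Choose $a\in A$ with $a\le y$. At the large indices we have $a_p<N\le x_p$. Hence $a\le x$, and $x\in Q$ by (U).
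\end{proof}

\begin{rem}\rm
Prescribing the Betti numbers imposes no further condition. In a one-point union or a disjoint union, the layers $p\ge2$ split, so the sets $Q$ of the two pieces add. We may thus combine $K$ with simplices and boundaries of simplices to obtain any Betti numbers $\beta_0\ge1,\beta_1,\dots,\beta_d$ without changing $Q(K)$.
\end{rem}

\section{Optimal vectors and the discrete Morse spectrum}

The vectors with $c_0=1$ that satisfy the strong Morse inequalities of a point, including the Euler relation, are those of the form
\[
c(q)=(1,\;q_2,\;q_2+q_3,\;\dots,\;q_{d-1}+q_d,\;q_d),\qquad q\in\N^{d-1}.
\]
The sum of the entries of $c(q)$ is $1+2|q|$, where $|q|=q_2+\dots+q_d$. By Lemma~\ref{lem:nec}, the optimal vectors of a contractible complex $K$ are the vectors $c(q)$ for which $q\in Q(K)$ has least sum.

\begin{cor}\label{cor:opt}
Let $d\geq 2$ and $k\ge0$, and let $A$ be a non-empty set of vectors $q\in\N^{d-1}$ with $|q|=k$. Then $\{c(q):q\in A\}$ is the set of optimal discrete Morse vectors of some pure contractible $d$-complex.
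\end{cor}

\begin{proof}
The set $A\cup\{q:|q|>k\}$ satisfies (U). It satisfies (S) with $x=k+1$. Apply Theorem~\ref{thm:class}.
\end{proof}

In particular, a contractible $d$-complex with optimum $2k+1$ can have $\binom{k+d-2}{d-2}$ optimal vectors, and no more.

We turn to the spectrum. Of the axioms for a monotone discrete Morse function $f$ in \cite{ABL}, we need only two. First, $f$ is order preserving. Second, if $\Delta$ is critical, then the subcomplex $\{\sigma:f(\sigma)\le f(\Delta)\}$ has no free face of dimension $\dim\Delta-1$. The strategies \texttt{random}, \texttt{random-lex-first} and \texttt{random-lex-last} of \cite{ABL,BL} output only vectors of monotone functions.

\begin{cor}\label{cor:gap}
For all $d\ge3$ and $N\ge2$ there is a pure contractible $d$-complex with $O_d(N)$ faces whose only optimal discrete Morse vector is $(1,0,\dots,0,1,1)$, and on which every monotone discrete Morse function has at least $2N+1$ critical cells.
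\end{cor}

\begin{proof}
Let $\HH_d$ consist of $N$ switches and one ordinary node $u$, with arcs in both directions between $u$ and each switch. Let $\HH_{d-1}$ consist of the same switches, each with a loop. Let all other digraphs be empty. Assigning all switches to $\HH_{d-1}$ and taking $P_d=\{u\}$ gives a plan of cost $(0,\dots,0,1)$. If $P_d$ is empty, then all switches must be assigned to $\HH_d$, so all of them belong to $P_{d-1}$. Hence the minimal elements of $Q(\HH)$ are $(0,\dots,0,1)$ and $(0,\dots,0,N,0)$. Let $K$ be the complex given by Theorem~\ref{thm:network}. Its only optimal vector is $(1,0,\dots,0,1,1)$.

Some matching on $K$ has $q_d=0$. Since $\beta_d=0$, all $d$-faces belong to $D_d$ for this matching. By \eqref{eq:order}, every $d$-dimensional subcomplex of $K$ has a free $(d-1)$-face, namely the partner of its first $d$-face. So a monotone function on $K$ has no critical $d$-face. Its defects satisfy $q_d=0$, hence $q_{d-1}\ge N$, and by \eqref{eq:c} it has at least $2N+1$ critical cells.
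\end{proof}

The complexes of Theorem~\ref{thm:network} are far from being manifolds, and our lower bound uses the fact that the faces of a switch are not subdivided. Two questions therefore remain open.

\begin{prob}
Which admissible sets are equal to $Q(K)$ for a triangulated sphere $K$? Which are equal to the union of the sets $Q(K')$ over all subdivisions $K'$ of a fixed complex?
\end{prob}

\end{document}
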